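\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vertk}{\stackrel{{\cal D}}{\longrightarrow}}
\newcommand{\stk}{\stackrel{{\mathbb{P}}}{\longrightarrow}}

\title{High-dimensional asymptotics for the radius, centre\\
and support of smallest enclosing balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a limit theory for the smallest ball enclosing $n$ independent
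points in $\mathbb R^d$ when both $n$ and $d$ tend to infinity, at arbitrary
relative speed. The points may have any spherically symmetric log-concave
distribution. We prove that the radius is always asymptotically normal. Its
centring and variance, the norm of the centre and the number of supporting
points are governed by one convex problem in two real variables. Whenever the
supporting points form a vanishing fraction of the sample, we obtain the joint
limit law of radius, centre and number of supporting points. The transition to
support by $d+1$ points obeys a universal Poisson law. It occurs at
$\log n\asymp d^2$ for Gaussian samples and at $n\asymp d^2$ for the uniform
distribution on a ball, and the latter order is the smallest possible.
\end{abstract}

\bigskip
\noindent\textbf{MSC 2020:} Primary 60D05; Secondary 60F05; 60G70; 52A23.

\noindent\textbf{Keywords:} smallest enclosing ball; high dimension; supporting
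points; log-concavity; central limit theorem; Poisson limit; Gaussian comparison.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X_1,\ldots,X_n$ be independent copies of a random vector $X$ in
$\mathbb R^d$ whose density is spherically symmetric and log-concave. Write
$R_n$ and $C_n$ for the radius and the centre of the smallest ball containing
the sample, and $K_n$ for the number of sample points on its boundary. We use
the polar decompositions $X=\rho U$ and $X_i=\rho_iU_i$, in which the direction
is uniform on $\mathbb S^{d-1}$ and independent of the norm. By rotational
invariance, $C_n/\|C_n\|$ is uniform and independent of $(R_n,\|C_n\|,K_n)$, so
it suffices to study this triple.

For fixed $d$, the problem belongs to extreme-value theory.
Daniels~\cite{dan} found the exact law of $(R_n,\|C_n\|)$ for planar Gaussian
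samples. Henze and Klatt~\cite{hekl} expressed the limit of $R_n$ as a Poisson
functional in each max-domain of attraction. Henze~\cite{he} proved joint
convergence of radius and centre and showed that $\PP(K_n=d+1)\to1$ in the
Gumbel and Weibull regimes. The limit theorems of \cite{hekl,he} rest on a
bounded number of extreme observations. They do not tell how large $n$ must be
in relation to $d$, nor what the ball looks like for smaller samples. For the
sample diameter there are limit laws both in fixed dimension~\cite{jj} and in
growing dimension~\cite{hk}. For the enclosing ball we know of no earlier limit
law in growing dimension.

We consider an arbitrary sequence of models, each consisting of a dimension, a
sample size and a distribution as above, and assume only that
\[
 n\to\infty,\qquad d\to\infty .
\]
The index of the sequence is suppressed. Let $g$ be standard normal and
independent of $\rho$, and put $\av{Y}:=n\,\BE Y$. All our results are expressed
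through the deterministic problem
\begin{equation}\label{eq:problem}
 \text{minimize } s+p^2\text{ over }s\in\mathbb R,\ p>0,\quad\text{subject to}\quad
 \Big\langle\Big(\frac{\sqrt d\,(\rho^2-s)}{2p\rho}+g\Big)_+^2\Big\rangle\le d .
\end{equation}
From now on, $(s,p)$ denotes its solution, and
\[
 r:=\sqrt{s+p^2},\qquad x:=\frac{\sqrt d\,(\rho^2-s)}{2p\rho},\qquad
 W:=x+g,\qquad k:=n\,\PP(W>0).
\]

Our first main result, Theorem~\ref{thm:radius}, is the central limit theorem
\begin{equation}\label{eq:clt}
 \frac{d-k}{p^2}\cdot\frac{R_n^2-r^2}{\sigma}\vertk{\rm N}(0,1),\qquad
 \sigma^2:=d-k+n\Var\big(xW_++\one\{W>0\}\big).
\end{equation}
It is accompanied by $\|C_n\|/p\stk1$ and $K_n/k\stk1$. No relation between $n$
and $d$ is needed, and bounded and unbounded distributions obey the same law.
The second main result, Theorem~\ref{thm:joint}, gives the joint fluctuations of
$(R_n,\|C_n\|,K_n)$ under the condition $n/k\to\infty$, which holds in
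particular if $n/d\to\infty$. It leads to a Poisson limit for $d+1-K_n$ and to
the formula
\[
 \PP(K_n=d+1)=\E^{-(d-k)}+o(1),
\]
valid for every sequence of models. For Gaussian samples with
$n/\sqrt d\to\infty$, the number of supporting points is asymptotic to
$2\{d\log(n/\sqrt d)\}^{1/2}$ as long as $\log n=o(d)$. It is a proper fraction
of $d$ if $\log n\asymp d$, and it equals $d+1$ with probability tending to one
if and only if $(\log n)/d^2\to\infty$.

The proofs have two main ingredients. The first is Gordon's comparison
inequality~\cite{go85,go88}. Its two-sided use for convex problems is due to
Stojnic~\cite{st13} and to Thrampoulidis, Oymak and Hassibi~\cite{toh}. It is
normally used for laws of large numbers; Cosson and Massouli\'e~\cite{cm} use it
to bound the fluctuations of random games. The constraint in \eqref{eq:problem}
has the form of Gardner's capacity formula~\cite{ga} and of the first-order
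formula for Gaussian linear programs in~\cite{st24}; see also~\cite{bot}. We
obtain a limit law by keeping the extra Gaussian variable in Gordon's inequality
and removing it afterwards by deconvolution. The second ingredient is an exact
change of measure, induced by shifting all squared norms by a constant. It
transfers the limit theorem for the radius to the centre and the support, in the
manner of Le~Cam's third lemma read backwards.

Section~\ref{sec:det} analyses \eqref{eq:problem}, and Section~\ref{sec:radius}
proves \eqref{eq:clt}. The joint limit is derived in Section~\ref{sec:joint}.
Section~\ref{sec:examples} evaluates the results for Gaussian samples and for
the uniform ball.

We write $\vertk$ and $\stk$ for convergence in law and in probability, and
``w.h.p.'' for ``with probability tending to one''. The relations $\lesssim$,
$\asymp$ and $O(\cdot)$ hold far enough along the sequence, with constants that
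depend only on quantities declared to be fixed. The standard normal distribution
function and density are $\Phi$ and $\varphi$, the density of a random variable
$Y$ is $f_Y$, and $t_\pm:=\max\{\pm t,0\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The deterministic variational problem}\label{sec:det}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The density of $X$ is a bounded, nonincreasing and log-concave function of the
norm. Hence $\rho$ has a log-concave density, and $\BE\rho^{-j}<\infty$ for
$j<d$.

\begin{lemma}[First-order conditions]\label{lem:kkt}
For $d\ge3$ and $n\ge2$, problem \eqref{eq:problem} is convex and has a unique
solution. It satisfies $s>0$ and
\begin{equation}\label{eq:kkt}
 \av{W_+^2}=d,\qquad \av{gW_+}=k,\qquad
 \av{xW_+}=d-k=p\sqrt d\,\av{W_+/\rho}>0 .
\end{equation}
\end{lemma}

\begin{proof}
A pair $(s',p')$ is feasible if and only if
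\[
 \big\|\big(\sqrt d\,(\rho^2-s')/(2\rho)+p'g\big)_+\big\|_{L^2}\le p'\sqrt{d/n}.
\]
The feasible set is therefore convex. By the implicit function theorem it has
the form $\{s'\ge S(p')\}$ with $S$ differentiable. The function $S(p')+p'^2$ is
strictly convex and tends to infinity with $p'$. If $\rho_*\le\infty$ is the
right endpoint of $\rho$, then $\liminf_{p'\downarrow0}S(p')\ge\rho_*^2$. For
finite $\rho_*$, dominated convergence shows that $(\rho_*^2-p',p')$ is feasible
for small $p'$, and its value is below $\rho_*^2$. So the minimum is attained at
a unique $p>0$.

The first identity says that $s=S(p)$. The second is Gaussian integration by
parts, and together they give $\av{xW_+}=d-k$. The last one is the equation
$S'(p)=-2p$. If $s\le0$, then $x/\rho\ge\sqrt d/(2p)$, and \eqref{eq:kkt} gives
$d-k\ge nd/2$, which is impossible.
\end{proof}

Put
\[
 q:=1-\frac kd,\quad \omega:=p\sqrt{\frac ds},\quad \eta:=\frac\omega d,\quad
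 y_0:=\frac\omega q,\quad \mu_j:=\av{W^j\one\{W>0\}},\quad \kappa:=\frac{2p^2}{q}.
\]
Rescaling $X$ changes neither $x$ nor any of these quantities except $\kappa$.
Until the end of Section~\ref{sec:joint} we therefore assume $s=1$ in the
calculations. Then $x=(\rho-1/\rho)/(2\eta)$. Define
\[
 y:=y_0/\rho,\qquad \tau:=(\rho-1)/\eta,\qquad N:=n\PP(\tau>0),\qquad
 m:=\BE(\tau\mid\tau>0).
\]
By \eqref{eq:kkt}, $N>0$ and
\begin{equation}\label{eq:q}
 \av{yW_+}=d,\qquad q=\eta\av{W_+/\rho}.
\end{equation}
We shall use the elementary relations $x\le\tau$, $x_+\ge\tau_+/2$ and
$\D x/\D\tau=(1+\rho^{-2})/2$, as well as the fact that $\rho$ and $1/\rho$ are
$2\eta$-Lipschitz functions of $x$.

The following properties of a log-concave density $f$ on the line, with
distribution function $F$, are standard; see \cite{bp,lv}. The hazard rate
$f/(1-F)$ is nondecreasing, and $f/F$ is nonincreasing. The density is bounded
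by the reciprocal standard deviation, and centred $L^j$ norms are comparable. If
the variable is positive with mean $m$, then $1-F(m)\ge1/\E$ and
$1-F(t)\le\E^{1-t/m}$.

\begin{lemma}[Scales]\label{lem:scales}
We have $k\to\infty$, and the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item $N\asymp k$, \ $m\asymp y_0\asymp\sqrt{d/k}$, \ $\eta m\asymp\kappa\asymp q/k$,
 and $\mu_j\asymp km^j$ for fixed $j$. As a function of $x$, the variable $y$ is
 Lipschitz with constant $O(1/k)$.
\item $n\PP(x>t)\lesssim k\E^{-t/m}$ for $t\in\mathbb R$, and
 $nf_x(t)\lesssim(k/m)\E^{-t/m}$ for $t\le m/4$.
\item If $q\le1/2$, then $nf_x\asymp d$ on $(-1,0)$, and $n\gtrsim k/q$.
\item If $n/k\to\infty$, then $m^2=o(k)$, $nf_x\gtrsim k/m$ on $(0,m/2)$, and
 $n_0:=n\PP(|x|\le m\log^2k)$ satisfies $n_0/k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hazard rate $H$ of $\tau$ satisfies $m\le t+1/H(t)$ for $t\ge0$. Thus
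$H(0)\le1/m$ and $H(m/2)\le2/m$, which gives (b) with $N$ in place of $k$.

By Markov's inequality there is $t_1\in(0,2m]$ with $nf_\tau(t_1)\ge N/(4m)$.
Since $f_\tau(t)(1+\eta t)^{1-d}$ is nonincreasing, the conditions $m\lesssim1$
and $\omega\lesssim1$ imply
\begin{equation}\label{eq:left}
 nf_x\gtrsim N/m\ \text{ on }(-1,0),\qquad
 nf_\tau\gtrsim N/m\ \text{ on }(-1/\omega,0).
\end{equation}

We show that $m\gtrsim1$. Suppose $m\le1$. Then $\av{x_+W_+}\lesssim Nm$, while
$\av{W_+/\rho}\gtrsim N/(1+\eta m)$ by Jensen's inequality. Now \eqref{eq:kkt}
gives $d\eta\lesssim1+\eta$, so that $\omega\lesssim1$. From \eqref{eq:left} and
$\av{xW_+}>0$ we obtain
\[
 N/m\lesssim\av{x_-W_+}\le\av{x_+W_+}\lesssim Nm,
\]
as required. It follows that $n\PP(W>t)\lesssim N\E^{-t/m}$, and we also have
$n\PP(W>m/2)\ge N/(2\E)$. Hence $k\asymp N$ and $\mu_j\asymp km^j$. The case
$j=2$ gives $m^2\asymp d/k$.

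By \eqref{eq:q}, $1/\rho\le1+2\eta|x|$ and $\eta x_+/\rho=(1-\rho^{-2})_+/2$,
\begin{equation}\label{eq:qbounds}
 k\min\{\eta m,1\}\lesssim q\lesssim k\eta m(1+\eta m).
\end{equation}
The hazard rate of $\rho$ at $1$ is $H(0)/\eta\le1/(\eta m)$. By monotonicity it
is at least $-\log\PP(\rho>1)=\log(n/N)$. If $k$ were bounded along a
subsequence, then $\eta m\to0$, and \eqref{eq:qbounds} would contradict
$q=1-k/d\to1$. So $k\to\infty$, and \eqref{eq:qbounds} yields $\eta m\asymp q/k$.
The rest of (a) follows from $y_0=d\eta/q$ and $p^2=d\eta^2$. If $q\le1/2$, then
$m\asymp1$ and $\omega\asymp q$, so (c) follows from (b) and \eqref{eq:left}.

For (d), write $f_\rho=\E^{-V}$, where $V(t)+(d-1)\log t$ is convex, and fix
$L>0$. If the right derivative $V'(1)$ exceeds $L\sqrt d$, so does the hazard
rate of $\rho$ at $1$. Otherwise
\[
 f_\rho(1-t)\le f_\rho(1)\exp\{L\sqrt d\,t-(d-1)t^2/2\},\qquad 0<t<1,
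\]
and $\PP(\rho<1)\to1$ forces $f_\rho(1)\gtrsim\sqrt d$. The hazard rate is then
$\gtrsim\sqrt d\,n/N$. As $L$ is arbitrary, $q/k\asymp\eta m=o(d^{-1/2})$. Hence
$\sqrt d/k=q\sqrt d/k+d^{-1/2}\to0$, that is, $m^2=o(k)$.

Finally, the monotonicity of $f/F$ gives $nf_\tau\ge N/(8m)$ between the median
of $\tau$ and $0$. Thus $n\PP(-Lm<\tau<0)\ge\min\{n/2-N,LN/8\}$ for every $L$,
and $n_0/k\to\infty$. The monotonicity of $H$ gives $f_\tau\ge f_\tau(0)/\E$ on
$(0,m)$, which is the remaining assertion.
\end{proof}

For $|\alpha|,|\beta-1|\le k^{-1/6}$, put $x_{\alpha,\beta}:=(x-\alpha y)/\beta$.
By (a), this is a function of $x$ with slope $1+o(1)$ and value $o(m)$ at zero,
and $y\lesssim m+|x|$. Integrating the bounds in (b), we obtain for fixed
$j\ge0$ and $c>0$, uniformly in $\alpha$ and $\beta$,
\begin{equation}\label{eq:moments}
 \big\langle(m+|x|)^j\E^{-c(x_{\alpha,\beta})_-^2}\big\rangle\lesssim km^j,\qquad
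 \big\langle(m+|x|)^j\E^{-cx_{\alpha,\beta}^2}\big\rangle\lesssim km^{j-1}.
\end{equation}
For the second estimate, use the density bound on $\{x\le m/4\}$ and the tail
bound on its complement.

\begin{lemma}[The variance]\label{lem:variance}
The quantity $\sigma^2$ in \eqref{eq:clt} equals $n\Var(W_+^2)-2d$. It satisfies
$d\lesssim\sigma^2\lesssim d^2/k$, and $\sigma^2\asymp d^2/k$ if $k\le n/2$.
Moreover,
\[
 n\Var(yW_+)+n\Var(gW_+)\lesssim\sigma^2,\qquad
 \av{(W_+^2-\BE W_+^2)^4}=o(\sigma^4).
\]
\end{lemma}

\begin{proof}
Put $\Xi:=gW_+-\one\{W>0\}$, so that $xW_++\one\{W>0\}=W_+^2-\Xi$. Gaussian
integration by parts gives $\av{g^2W_+^2}=d+2k$, $\av\Xi=0$, $\av{W_+^2\Xi}=2d$
and $\av{\Xi^2}=d+k$. This proves the formula for $\sigma^2$.

If $q\ge1/2$, then $\sigma^2\ge d/2$. Otherwise consider the event
\[
 \mathcal B:=\{-1<x<0,\ 2<g<3\},
\]
on which $W>1$. Lemma~\ref{lem:scales}(c) gives
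$\av{(xW-t)^2\one_{\mathcal B}}\gtrsim d$ uniformly in $t\in\mathbb R$. Thus
$\sigma^2\gtrsim d$ in both cases, which settles the claim on $gW_+$, and
$\sigma^2\asymp n\Var(W_+^2)\le\mu_4\asymp d^2/k$.

If $k\le n/2$, the Cauchy--Schwarz inequality gives $n\Var(W_+^2)\ge\mu_4/2$, and
the remaining claims follow from \eqref{eq:moments}. Let $k>n/2$, put
$\ell:=1+\sqrt{\Var\tau}$, and let $W'$ be an independent copy of $W$. Since
$f_W\lesssim1/\ell$ and $\PP(W>m/2)\gtrsim1$, with probability $\gtrsim1$ we have
$W,W'>m/2$ and $|W-W'|\gtrsim\ell$. Hence $\sigma^2\gtrsim nm^2\ell^2$. On the
other hand, $x_+$ and $x_+/\rho$ are $1$-Lipschitz functions of $\tau$, and
\[
 |W_+-x_+|\le|g|,\qquad |W_+-x_+|/\rho\le|g|(1+2\eta|g|).
\]
Therefore $\Var(yW_+)\lesssim m^2\ell^2$ and $\|W_+-W'_+\|_{L^8}\lesssim\ell$.
Together with $\|W_+\|_{L^8}\lesssim m$, this bounds the fourth central moment of
$W_+^2$ by $O(m^4\ell^4)$, as needed.
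\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic normality of the radius}\label{sec:radius}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We normalize radius and centre by
\[
 A_n:=\frac{R_n^2-r^2}{\kappa},\qquad B_n:=\frac{\|C_n\|}{p}-1 .
\]
Let $x_i$ and $y_i$ be the values of $x$ and $y$ at $\rho_i$. The ball with
centre $pz$ and squared radius $1+\kappa\alpha+p^2\|z\|^2$ contains $X_i$ if and
only if
\begin{equation}\label{eq:constraint}
 x_i-\alpha y_i\le\sqrt d\,U_i\cdot z .
\end{equation}
Hence $A_n$ is the minimum of $\alpha+\frac q2(\|z\|^2-1)$ under these $n$
constraints. We first retain only those indexed by
\[
 I:=\{i\le n:x_i>-m(\log k)^{2/3}\}.
\]
In this section sums run over $I$. Put
$\mathcal V:=\{v\in[0,\infty)^I:\sum v_iy_i=\sqrt d\}$. Let $\chi_i$ have the chi
distribution with $d$ degrees of freedom, let $g_i$ and $\gamma$ be standard
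normal variables, and let $h$ be a standard normal vector in $\mathbb R^d$, all
independent of each other and of the sample. The vectors $G_i:=\chi_iU_i$ are
standard normal. For $z\in\mathbb R^d$ and $v\in\mathcal V$, define
\begin{align*}
 L(z,v)&:=\tfrac q2(\|z\|^2-1)+d^{-1/2}\textstyle\sum v_i(x_i-\sqrt d\,U_i\cdot z),\\
 \widetilde L(z,v)&:=\tfrac q2(\|z\|^2-1)+d^{-1/2}\textstyle\sum v_i(x_i-G_i\cdot z),\\
 L^\circ(z,v)&:=\tfrac q2(\|z\|^2-1)
   +d^{-1/2}\big\{\textstyle\sum v_i(x_i+\|z\|g_i)-\|v\|\,h\cdot z\big\},
\end{align*}
and $L^+:=\widetilde L+d^{-1/2}\gamma\|z\|\|v\|$. By the minimax theorem, $L$ and
$\widetilde L$ have saddle points $(z^*,v^*)$ and $(\tilde z,\tilde v)$, with
values $A^*$ and $\tilde A$. We choose $(z^*,v^*)$ as a function of the retained
observations. Note that $A^*$ is the value of the truncated problem.

Gordon's inequality \cite{go85,go88} (for this form see
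\cite[Theorem~3.3]{cm}) states the following. Conditionally on the $\rho_i$, for
nonempty compact sets $\mathcal Z'\subset\mathbb R^d$ and
$\mathcal V'\subset\mathcal V$ and a continuous function $\phi(z,v)$,
\begin{equation}\label{eq:gordon}
\begin{split}
 \min_{\mathcal Z'}\max_{\mathcal V'}(L^++\phi)&\ \ge_{\rm st}\
 \min_{\mathcal Z'}\max_{\mathcal V'}(L^\circ+\phi),\\
 \max_{\mathcal V'}\min_{\mathcal Z'}(L^++\phi)&\ \le_{\rm st}\
 \max_{\mathcal V'}\min_{\mathcal Z'}(L^\circ+\phi)
\end{split}
\end{equation}
in the usual stochastic order. The second line is the first one applied to the
negated functions, with the roles of $z$ and $v$ exchanged. No convexity is
required.

Two bounds on $L^\circ$ will be used. Put $W_i:=x_i+g_i$ and
$T(\alpha):=\sum(W_i-\alpha y_i)_+^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:upper}
 L^\circ(h/\|h\|,v)\le\alpha+d^{-1/2}\|v\|\big(\sqrt{T(\alpha)}-\|h\|\big),
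 \qquad v\in\mathcal V,\ \alpha\in\mathbb R .
\end{equation}
For nonzero $w\in[0,\infty)^I$, put $v(w):=\sqrt d\,w/\sum w_iy_i\in\mathcal V$.
If $\|z\|=\beta$, then
\begin{equation}\label{eq:lower}
 L^\circ(z,v(w))\ge\frac q2(\beta^2-1)
 +\frac{\sum w_ix_i+\beta\big(\sum w_ig_i-\|w\|\|h\|\big)}{\sum w_iy_i}.
\end{equation}

\begin{lemma}[Localization of the saddle points]\label{lem:local}
Put $\varepsilon:=k^{-2/9}$. W.h.p., each of $\|\tilde z\|-1$, $\|\tilde v\|-1$
and $B_n$ is $O(\varepsilon)$. Moreover, $A_n=\tilde A+o_\PP(d^{-1/2})$.
\end{lemma}

\begin{proof}
\emph{Step 1: preliminary bounds.}
By Lemma~\ref{lem:scales}, w.h.p.\ $1\le|I|\le k^{1+1/50}$ and
$\max_I|x_i|\le m\log^2k$. For $i\notin I$ we have $x_i+k^{-1/6}y_i\le x_i/2$, and
Lemma~\ref{lem:scales}(b) gives
\begin{equation}\label{eq:discard}
 \big\langle\E^{-x^2/32}\,\one\{x\le-m(\log k)^{2/3}\}\big\rangle\to0 .
\end{equation}
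So w.h.p.\ $W_i+k^{-1/6}y_i<0$ for all $i\notin I$, and the sums involving $W_i$
below may be extended over all $i\le n$. Each of them is then a sum of i.i.d.\
terms $Y_i$ with $\av{Y^2}\lesssim km^4$, by \eqref{eq:moments}. It therefore
equals $\av Y+o_\PP(d\varepsilon^2)$.

W.h.p., $\max_I|\chi_i-\sqrt d|\le\log k$, and the matrix with rows $G_i$,
$i\in I$, has norm at most $2(\sqrt d+\sqrt{|I|})$. Since $k<d$, the matrix with
rows $U_i$ then has norm $O(k^{1/100})$. The bilinear form
$\Delta:=\widetilde L-L$ thus satisfies
\begin{equation}\label{eq:Delta}
 |\Delta(z,v)|\le k^{1/50}d^{-1/2}\|z\|\|v\|\le\varepsilon^2\|z\|\|v\| .
\end{equation}

\emph{Step 2: growth away from the unit spheres.}
We claim that, with an absolute constant $C$, w.h.p.\ both $\mathcal L=L$ and
$\mathcal L=\widetilde L$ satisfy
\begin{align}
 \max_{v\in\mathcal V,\,\|v\|\le2}\mathcal L(z,v)
 &\ge\varepsilon\big|\|z\|-1\big|-C\varepsilon^2(1+\|z\|),&&z\in\mathbb R^d,
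 \label{eq:primal}\\
 \min_{\|z\|=1}\mathcal L(z,v)
 &\le-\varepsilon\big|\|v\|-1\big|+C\varepsilon^2(1+\|v\|),&&v\in\mathcal V.
 \label{eq:dual}
\end{align}
It suffices to prove this for $\mathcal L=L^\circ$. Indeed, \eqref{eq:gordon}
transfers the two inequalities to $L^+$, where for \eqref{eq:primal} we let
$\mathcal Z'$ run through increasing balls. Then we use \eqref{eq:Delta} and
$d^{-1/2}\gamma=o_\PP(\varepsilon^2)$.

By \eqref{eq:q} and \eqref{eq:moments},
$\av{(W-\alpha y)_+^2}=d(1-2\alpha+O(\alpha^2))$. Hence \eqref{eq:upper} with
$\alpha=\pm\varepsilon$ gives \eqref{eq:dual}. For $w_i=(W_i)_+$, the identities
\eqref{eq:kkt} show that the right-hand side of \eqref{eq:lower} is
\[
 \tfrac q2(\beta-1)^2+O(\varepsilon^2)(1+\beta).
\]
This gives \eqref{eq:primal} if $q\ge1/2$. If $q<1/2$, then by
Lemma~\ref{lem:scales}(a),(c) the Gram matrix of $y,W,g$ with respect to
$d^{-1}\av{\,\cdot\,\one_{\mathcal B}}$ has eigenvalues $\asymp1$. So there is a
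function $\zeta=\zeta(x,g)=O(1)$, vanishing outside $\mathcal B$, with
\[
 \av{\zeta y}=\av{\zeta W}=0,\qquad\av{\zeta g}=d .
\]
The weights $w_i=(W_i)_+\pm\varepsilon\zeta(x_i,g_i)$ are nonnegative, and for
them the right-hand side of \eqref{eq:lower} is
\[
 \tfrac q2(\beta-1)^2\pm\varepsilon(\beta-1)+O(\varepsilon^2)(1+\beta).
\]
In all cases $\|v(w)\|\stk1$. The claim follows.

\emph{Step 3: comparison of the saddle points.}
By \eqref{eq:primal} and \eqref{eq:dual}, $A^*$ and $\tilde A$ are
$O(\varepsilon^2)$, and the norms of $z^*,\tilde z,v^*,\tilde v$ are
$1+O(\varepsilon)$. By \eqref{eq:Delta}, for a suitable constant $C'$ the sets
\[
 \Big\{z:\max_{v\in\mathcal V,\,\|v\|\le2}\widetilde L(z,v)\le C'\varepsilon^2\Big\},
 \qquad
 \Big\{v\in\mathcal V:\min_{\|z\|=1}\widetilde L(z,v)\ge-C'\varepsilon^2\Big\}
\]
contain $z^*,\tilde z$ and $v^*,\tilde v$, respectively. These sets are convex,
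and all their elements have norm $1+O(\varepsilon)$. By the parallelogram
identity their diameters are $O(\sqrt\varepsilon)=O(k^{-1/9})$. The saddle point
property gives $\Delta(\tilde z,v^*)\le\tilde A-A^*\le\Delta(z^*,\tilde v)$, and
so
\[
 \sqrt d\,(\tilde A-A^*)=-\sum v_i^*(\chi_i-\sqrt d)\,U_i\cdot z^*+O(k^{1/50-1/9}).
\]
Condition on the sample. Since $|\BE\chi_i-\sqrt d|\le d^{-1/2}$, the sum has mean
$O(d^{-1/2}k^{1/100})$. If $v_i^*>0$, then \eqref{eq:constraint} is an equality
at $z^*$ and $\alpha^*:=A^*-\frac q2(\|z^*\|^2-1)=O(\varepsilon)$. Hence
$(U_i\cdot z^*)^2\lesssim d^{-1}m^2\log^4k$, and the sum has variance
$O(k^{-1}\log^4k)$. Thus $\tilde A-A^*=o_\PP(d^{-1/2})$.

\emph{Step 4: the discarded observations.}
Given the norms and the retained observations, the $U_i$ with $i\notin I$ are
uniform. If $\|z^*\|\le2$ and $|\alpha^*|\le k^{-1/6}$, the $i$th constraint fails
at $(\alpha^*,z^*)$ with probability at most $\E^{-x_i^2/32}$. By
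\eqref{eq:discard}, w.h.p.\ none fails, so that $A_n=A^*$ and $C_n=pz^*$.
\end{proof}

On the thin shells provided by this lemma, the two bounds in \eqref{eq:gordon}
agree at the scale of the fluctuations.

\begin{theorem}[Central limit theorem for the radius]\label{thm:radius}
For every sequence of spherically symmetric log-concave models with $n\to\infty$
and $d\to\infty$,
\[
 \frac{2dA_n}{\sigma}=\frac{d-k}{p^2}\cdot\frac{R_n^2-r^2}{\sigma}\vertk{\rm N}(0,1),
 \qquad \frac{\|C_n\|}{p}=1+O_\PP(k^{-2/9}).
\]
\end{theorem}

\begin{proof}
The second assertion is part of Lemma~\ref{lem:local}. By
Lemma~\ref{lem:variance} and \eqref{eq:moments}, uniformly for
$|\alpha|\le\varepsilon$,
\begin{equation}\label{eq:slopes}
\begin{split}
 \textstyle\sum y_i(W_i-\alpha y_i)_+&=d+O_\PP(\sigma)+|\alpha|\,O_\PP(d),\\
 \textstyle\sum g_i(W_i-\alpha y_i)_+&=k+O_\PP(\sigma)+|\alpha|\,O_\PP(d).
\end{split}
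\end{equation}
The first sum is $-T'(\alpha)/2$. By Lemma~\ref{lem:variance} and Lyapunov's
theorem,
\[
 \frac{T(0)-\|h\|^2}{\sqrt{\sigma^2+4d}}\vertk{\rm N}(0,1).
\]
Since $\sqrt d\lesssim\sigma=o(d\varepsilon)$, w.h.p.\ the equation
$T(\hat\alpha)=\|h\|^2$ has a solution in $[-\varepsilon,\varepsilon]$, and
$2d\hat\alpha=T(0)-\|h\|^2+o_\PP(\sigma)$.

Let $\mathcal Z'$ and $\mathcal V'$ consist of the elements of $\mathbb R^d$ and
$\mathcal V$ whose norm differs from $1$ by at most $C\varepsilon$, with $C$ so
large that they contain $\tilde z$ and $\tilde v$ w.h.p. Both
$\min_{\mathcal Z'}\max_{\mathcal V'}L^+$ and
$\max_{\mathcal V'}\min_{\mathcal Z'}L^+$ then equal
$A_n+d^{-1/2}\gamma+o_\PP(d^{-1/2})$.

By \eqref{eq:upper}, $\min_{\mathcal Z'}\max_{\mathcal V'}L^\circ\le\hat\alpha$.
For $w_i:=(W_i-\hat\alpha y_i)_+$ we have $\|w\|=\|h\|$, and
$v(w)\in\mathcal V'$ w.h.p. The right-hand side of \eqref{eq:lower} equals
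\[
 \hat\alpha+\frac q2(\beta-1)^2
 +(\beta-1)\Big(q+\frac{\sum w_ig_i-\|h\|^2}{\sum w_iy_i}\Big),
\]
and the last bracket is $O_\PP(\sigma/d)$ by \eqref{eq:slopes}. Therefore
$\max_{\mathcal V'}\min_{\mathcal Z'}L^\circ\ge\hat\alpha-o_\PP(\sigma/d)$. Since a
max--min never exceeds the corresponding min--max, both values for $L^\circ$ are
$\hat\alpha+o_\PP(\sigma/d)$. The two inequalities \eqref{eq:gordon} now give
\[
 \frac{2dA_n+2\sqrt d\,\gamma}{\sqrt{\sigma^2+4d}}\vertk{\rm N}(0,1).
\]
Here $\gamma$ is independent of $A_n$, and $d/\sigma^2$ is bounded. Dividing
characteristic functions completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Joint asymptotics of radius, centre and support}\label{sec:joint}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a ball with radius $R$ and centre $c$, put $M:=n\PP(\|X-c\|>R)$. We need a
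$d$-dimensional version of Daniels' formula. It is an instance of the spherical
Blaschke--Petkantschin formula, see \cite{enr}, but the angular measures in it
will never have to be evaluated.

\begin{lemma}[Finite-sample formula]\label{lem:daniels}
There are measures $\lambda_j$ on $(\mathbb S^{d-1})^j$, depending only on $d$ and
$j$, such that for $2\le j\le d+1$
\[
 \PP(K_n=j,\,R_n\in\D R,\,C_n\in\D c)
 =\binom nj\Big(1-\frac Mn\Big)^{n-j}R^{d(j-1)-1}
 \int\prod_{i=1}^jf_X(c+Ru_i)\,\lambda_j(\D u)\,\D R\,\D c .
\]
\end{lemma}

\begin{proof}
Call a $j$-tuple of points central if it is affinely independent and its
circumcentre lies in the relative interior of its convex hull. An enclosing ball
is the smallest one if and only if its centre lies in the convex hull of the
sample points on its boundary. By Carath\'eodory's theorem, this means that it
is the circumball of a central tuple. Almost surely, no further sample point
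lies on the circumsphere of such a tuple.

Write a central tuple as $(c+Ru_i)_{i\le j}$. The set of central tuples is
invariant under translations and dilations, and Lebesgue measure on
$(\mathbb R^d)^j$ is translation invariant and homogeneous of degree $dj$. Its
restriction to this set therefore factorizes as
$R^{d(j-1)-1}\D R\,\D c\,\lambda_j(\D u)$. The remaining factors choose the tuple
and place the other points inside the ball.
\end{proof}

We describe a ball by the coordinates
\[
 A:=\frac{R^2-r^2}{\kappa},\qquad B:=\frac{\|c\|}p-1,\qquad \beta:=1+B,\qquad
 \alpha:=A-qB-\frac q2B^2,
\]
so that $S:=R^2-\|c\|^2=1+\kappa\alpha$. By Theorem~\ref{thm:radius}, the smallest
enclosing ball lies w.h.p.\ in the window
\[
 \mathcal W:=\{|A|\le k^{-2/5},\ |B|\le k^{-1/5}\}.
\]
Let $\Pi$ and $\pi$ be the distribution function and density of one coordinate
of $U$, and put
\[
 a:=\frac{\rho^2-S}{2\|c\|\rho}=\frac{x_{\alpha,\beta}}{\sqrt d},\qquad
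 \Gamma(t):=(d-2)t\,\Pi(t)+(1-t^2)\pi(t).
\]
Further, let $\psi_0:=\Phi$ and $\psi_j(t):=\BE(t+g)_+^j$ for $j\ge1$, so that
$\psi_{j+1}=t\psi_j+\psi_j'$. We shall work with the three functionals
\[
 M=\av{\Pi(a)},\qquad Q:=\|c\|\av{\Gamma(a)/\rho},\qquad
 \Lambda:=\av{\psi_2(\sqrt d\,a)},
\]
and with the constants
\[
 \nu_1:=\av{\varphi(x)},\qquad\nu_2:=-\av{x\varphi(x)},\qquad
 J:=\nu_2+2\omega\nu_1+\omega^2k .
\]
By \eqref{eq:moments}, $\nu_1+|\nu_2|\lesssim k/m$. A coordinate of $\sqrt d\,U$ has
a density proportional to $(1-t^2/d)_+^{(d-3)/2}$, and this density is
$\varphi(t)+O(d^{-1}\E^{-t^2/3})$. Consequently,
\begin{equation}\label{eq:sphere}
\begin{split}
 \Pi(t/\sqrt d)&=\psi_0(t)+O\big(d^{-1}\E^{-t_-^2/4}\big),\\
 d^{-1/2}\Gamma(t/\sqrt d)&=\psi_1(t)+O\big(d^{-1}(1+t_+)\E^{-t_-^2/4}\big).
\end{split}
\end{equation}

\begin{lemma}[Local expansions]\label{lem:expand}
We have $J\asymp d$ and $\omega\mu_1=(d-k)(1+O(1/k))$. Uniformly on $\mathcal W$,
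$M=k(1+o(1))$ and
\begin{align*}
 M&=k-y_0\nu_1(A-qB)+\nu_2B+O\big(km(A^2+B^2)+1\big),\\
 Q&=d-k-\omega y_0k(A-qB)+\omega\nu_1B+O\big(qd(A^2+B^2+1/k)\big),\\
 \Lambda&=d-2dA+JB^2+O(dk^{-3/5}).
\end{align*}
\end{lemma}

\begin{proof}
Recall that $\omega\asymp qm$ and $|1/\rho-1|\le2\eta|x|$. Hence \eqref{eq:kkt},
\eqref{eq:moments} and \eqref{eq:sphere} give the formula for $\omega\mu_1$ and
\[
 M=\av{\psi_0(x_{\alpha,\beta})}+O(1),\qquad
 Q=\omega\av{\beta\psi_1(x_{\alpha,\beta})}+O(qd/k).
\]
As functions of $(\alpha,\beta)$, the two brackets have gradients
$(-\av{y\varphi(x)},\nu_2)$ and $(-\av{y\Phi(x)},\nu_1)$ at $(0,1)$. By
\eqref{eq:moments}, their second derivatives are $O(km)$, and the first
derivatives of the first bracket are $O(k)$. Since $|y-y_0|\lesssim|x|/k$, the
assertions on $M$ and $Q$ follow.

The function $\beta^2\Lambda=\av{(W+Bg-\alpha y)_+^2}$ has third derivatives
$O(d)$, again by \eqref{eq:moments}. As $\alpha=-qB+O(k^{-2/5})$, Taylor's
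formula gives
\[
 \beta^2\Lambda=d+2kB-2d\alpha+B^2\av{(g+\omega)^2\one\{W>0\}}+O(dk^{-3/5}).
\]
The last bracket equals $k+J$, so the right-hand side is
$\beta^2d-2dA+JB^2+O(dk^{-3/5})$.

Clearly $J\lesssim d$. Expanding $x-\omega=W-(g+\omega)$, we find
\[
 J=\av{(x-\omega)^2\one\{W>0\}}+2\omega\mu_1-(d-k)
 \ge\av{x^2\one_{\mathcal B}}+qd(1+o(1)).
\]
This is $\gtrsim d$ by Lemma~\ref{lem:scales}(c).
\end{proof}

Let $M_n$ and $Q_n$ be the values of $M$ and $Q$ at the smallest enclosing ball.
The next result compares neighbouring sample sizes. The principle that the
number of supporting constraints is close to $n$ times the probability of
violating a new one is known in scenario optimization; see \cite{gc}.

\begin{proposition}[Number of supporting points]\label{prop:K}
For every sequence of models, $K_n-M_n=O_\PP(\sqrt k)$ and $K_n/k\stk1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:expand}, $M_n/k\stk1$. Put $l:=\lceil n/\sqrt k\rceil$. By
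Lemma~\ref{lem:daniels}, the likelihood ratios of the sample sizes $n+l$ and
$n-l$ against $n$ are
\[
 \prod_{i=1}^l\frac{1-M_n/n}{1-K_n/(n+i)},\qquad
 \prod_{i=0}^{l-1}\frac{(1-K_n/(n-i))_+}{1-M_n/n}.
\]
Each has expectation at most one. Let $t>8$. If $M_n\le2k$ and
$|K_n-M_n|\ge t\sqrt k$, then all factors of one of these products are at least
$1+(t/2-4)\sqrt k/n$. That product is then at least $t/2-4$, and Markov's
inequality concludes the proof.
\end{proof}

We now assume $n/k\to\infty$ and determine the joint law of
\[
 Z_0:=K_n-M_n,\qquad Z_1:=d+1-K_n-Q_n,\qquad Z_2:=2dA_n .
\]
Their scales will be $\sqrt k$, $\sigma_1:=1+d\sqrt{q/k}$ and $\sigma$. Let
$\mathcal G$ be the event that the ball lies in $\mathcal W$ and
\[
 |Z_0|\le\sqrt k\,\min\{k^{1/10},(n_0/k)^{1/4}\}.
\]
By Lemma~\ref{lem:scales}(d) and Proposition~\ref{prop:K}, $\PP(\mathcal G)\to1$.

\begin{lemma}[Change of measure]\label{lem:tilt}
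Suppose that $n/k\to\infty$. Fix $t_0,t_2\in\mathbb R$ and $t_1\ge0$, and put
$\theta_0:=t_0/\sqrt k$ and $\theta_1:=t_1/\sigma_1$. Then
\[
 \BE\big[\one_{\mathcal G}\,\E^{\theta_0Z_0+\theta_1Z_1+{\rm i}t_2Z_2/\sigma}\big]
 =\exp\Big\{\Psi+{\rm i}t_2\frac{\theta_0d+\theta_1\omega\mu_3}{\sigma}
 -\frac{t_2^2}2\Big\}+o(1),
\]
where
\[
 \Psi:=\tfrac12\av{(\theta_0+\theta_1\omega W)^2\one\{W>0\}}
 +(d-k)(\E^{\theta_1}-1-\theta_1).
\]
\end{lemma}

\begin{proof}
Put $\theta:=\E^{\theta_1}-1$ and $b:=\theta/(1+\theta)$. Then
\begin{equation}\label{eq:theta}
 \theta\lesssim1,\qquad
 \theta q\lesssim\theta\omega m\asymp\frac{\theta qd}k\lesssim k^{-1/2},\qquad
 \theta^2qd\lesssim1,\qquad(\theta-\theta_1)\omega m=o(k^{-1/2}).
\end{equation}
In particular, $\Psi=O(1)$.

\emph{Step 1: a second model.}
Write $f_X=F(\|\cdot\|^2)$, and define a sample size $n'$ and a density $f'$ by
\[
 n'f'=\E^{\theta_0}(1-b)^{1-d/2}\,nF(\|\cdot\|^2+b).
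\]
Primes will refer to this model. Since $(\|\cdot\|^2+b)^{1/2}$ is convex, $f'$ is
log-concave. For every nonnegative function $\phi$,
\[
 n'\,\BE'\phi(\rho')=\E^{\theta_0}\av{w_b\,\phi(\rho_b)},\qquad
 \rho_b:=\sqrt{\rho^2-b},\quad w_b:=\{1+\theta(1-\rho^{-2})\}_+^{d/2-1}.
\]
From $1-\rho^{-2}=2\eta x/\rho$ we get $w_b\le\E^{\theta\omega x_+}$ and
\begin{equation}\label{eq:w}
 w_b=1+\theta\omega x+O(k^{-1}\log^4k)\qquad\text{on }\{|x|\le m\log^2k\}.
\end{equation}
Hence $n'\ge n_0/2$. Changing $\theta_0$ by $o(1/k)$, which does not affect the
assertion, we may assume that $n'$ is an integer.

Associate with a ball $(R,c)\in\mathcal W$ the ball $(R_b,c_b)$ determined by
\begin{equation}\label{eq:map}
 R_bc_b=Rc,\qquad R_b^2+\|c_b\|^2=R^2+\|c\|^2-b,\qquad R_b>\|c_b\|.
\end{equation}
This map is a diffeomorphism onto its image, and its key property is
\begin{equation}\label{eq:key}
 \|c_b+R_bu\|^2+b=\|c+Ru\|^2,\qquad u\in\mathbb S^{d-1}.
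\end{equation}
Put $p_b:=\|c_b\|$, $S_b:=R_b^2-p_b^2$ and $a_b:=(\rho_b^2-S_b)/(2p_b\rho_b)$. The
three functionals of the image ball in the second model are $\E^{\theta_0}$ times
\[
 M_b:=\av{w_b\Pi(a_b)},\qquad Q_b:=p_b\av{w_b\Gamma(a_b)/\rho_b},\qquad
 \Lambda_b:=\av{w_b\psi_2(\sqrt d\,a_b)}.
\]

\emph{Step 2: expansions.}
All estimates are uniform on $\mathcal W$, and they remain so if $b$ and the
corresponding $\theta=b/(1-b)$ are decreased. With dots denoting derivatives in
$b$, \eqref{eq:map} gives
\begin{equation}\label{eq:ode}
 \frac{\dot p_b}{p_b}=-\frac{\dot R_b}{R_b}=\frac1{2S_b},\qquad
 \dot S_b=-1-\frac{2p_b^2}{S_b},\qquad
 \dot a_b=\frac{p_b(1-a_b^2)}{S_b\rho_b}.
\end{equation}
Since $\kappa\asymp q/k$ and $p^2=q\kappa/2$, it follows from \eqref{eq:theta} that
\begin{equation}\label{eq:image}
\begin{gathered}
 S_b=1-b+O(qk^{-6/5}),\qquad p_b=\beta p\sqrt{1+\theta}\,(1+O(1/k)),\\
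 R_b^2=\text{const}+\kappa\big(A+o(k^{-1/2})\big),
\end{gathered}
\end{equation}
where the constant does not depend on the ball. On $\{|x|\le m\log^2k\}$ we have
$a=o(1)$ and $\rho_b^2=1-b+O(k^{-1}\log^2k)$, so that integration of
\eqref{eq:ode} gives
\[
 \sqrt d\,a_b=x_{\alpha,\beta}+\theta\omega(1+o(1)).
\]
For arbitrary $x$ we still have $\sqrt d\,a_b\le x_{\alpha,\beta}+1$, because
$\dot a_b\le0$ if $|a_b|\ge1$, and $\rho_b\gtrsim1$ if $a_b>-1$. Since
$w_b\le\E^{o(x_+/m)}$, Lemma~\ref{lem:scales}(b) shows that the set
$\{|x|>m\log^2k\}$ contributes $O(m^j)$ to $\av{w_b\psi_j(\sqrt d\,a_b)}$.

On the complementary set we use \eqref{eq:w}, Taylor's formula and
\eqref{eq:moments}. The first-order term is
\[
 \theta\omega\av{x\psi_j(x_{\alpha,\beta})+\psi_j'(x_{\alpha,\beta})}
 =\theta\omega\mu_{j+1}(1+o(1)).
\]
Thus, for $0\le j\le4$,
\begin{equation}\label{eq:tiltexp}
 \av{w_b\psi_j(\sqrt d\,a_b)}
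 =\av{\psi_j(x_{\alpha,\beta})}+\theta\omega\mu_{j+1}+o(\sqrt k\,m^j),
\end{equation}
and this is $\mu_j(1+o(1))$. Together with \eqref{eq:sphere} and
\eqref{eq:image}, we obtain
\begin{equation}\label{eq:MQ}
 M_b=M+\theta\omega\mu_1+o(\sqrt k),\qquad
 Q_b=(1+\theta)(Q+\theta\omega^2d)+o(qd/\sqrt k).
\end{equation}

\emph{Step 3: the radius in the second model.}
Put $2dA_0:=\theta_0d+\theta\omega\mu_3$, so that $A_0=O(k^{-1/2})$. By
\eqref{eq:tiltexp} and Lemma~\ref{lem:expand},
\[
 \E^{\theta_0}\Lambda_b=d-2d(A-A_0)+JB^2+o(d/\sqrt k).
\]
On the image of $\mathcal W$, problem \eqref{eq:problem} for the second model
consists in minimizing $R_b^2$ subject to $\E^{\theta_0}\Lambda_b\le d$. By
\eqref{eq:image} and $J\asymp d$, a minimizer over $\mathcal W$ has
$A=A_0+o(k^{-1/2})$ and $B=o(k^{-1/4})$. It is an interior point of $\mathcal W$,
so by convexity its image is the global solution.

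Now \eqref{eq:tiltexp} gives $k'\sim k$. The formulas
$\kappa=2p\sqrt d/\av{W_+/\rho}$ and $\sigma^2=\mu_4-d^2/n-2d\asymp d^2/k$ likewise
give $\kappa'\sim\kappa$ and $\sigma'\sim\sigma$. By \eqref{eq:image}, the image of
$\mathcal W$ contains all balls $(R',c')$ with
$|R'^2-r'^2|\le\kappa k^{-2/5}/2$ and $|\|c'\|/p'-1|\le k^{-1/5}/2$.

Under $\PP'$, define $\mathcal G$ and $Z_j$ from the number of supporting points
and the preimage of the smallest enclosing ball. We apply
Theorem~\ref{thm:radius} and Proposition~\ref{prop:K} to the second model and use
$\E^{\theta_0}M_b-M=O(\sqrt k)$. This yields
\begin{equation}\label{eq:second}
 \PP'(\mathcal G)\to1,\qquad
 (Z_2-2dA_0)/\sigma\vertk{\rm N}(0,1)\quad\text{under }\PP'.
\end{equation}

\emph{Step 4: the likelihood ratio.}
Write $K$ for the number of supporting points. By Stirling's formula,
\[
 \binom nK\Big(1-\frac Mn\Big)^{n-K}=\frac{n^K\E^{-M}}{K!}(1+o(1))
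 \quad\text{if }\ \frac Mn\to0\ \text{ and }\ \frac{(K-M)^2}n\to0 .
\]
On $\mathcal G$ this applies uniformly to both models. In the coordinates
$(R^2+\|c\|^2,Rc)$, the map \eqref{eq:map} is a translation, and the measure
$R^{d(K-1)-1}\D R\,\D c$ has density $R^{d(K-2)}/(2S)$. By \eqref{eq:key}, the
angular integrals in Lemma~\ref{lem:daniels} cancel, apart from the constant
factor in $n'f'$. On $\mathcal G$, the logarithm of the likelihood ratio of $\PP'$
against $\PP$ is therefore
\[
 \ell_b+\theta_0K-(\E^{\theta_0}-1)M_b+o(1),
\]
where
\[
 \ell_b:=-\frac{(d-2)K}2\log(1-b)+d(K-2)\log\frac{R_b}R-\log\frac{S_b}S-(M_b-M).
\]
Put $e_b:=\frac{d-2}2\{(1-b)^{-1}-S_b^{-1}\}$. Since
$\rho_b^{-2}=(1-2p_ba_b/\rho_b)/S_b$, we have
$\dot w_b/w_b=e_b+(d-2)p_ba_b/(S_b\rho_b)$. With \eqref{eq:ode} this gives the
exact identities
\[
 \dot M_b=e_bM_b+\frac{Q_b}{S_b},\qquad
 \dot\ell_b=e_b(K-M_b)+\frac{d+1-K-Q_b+2p_b^2/S_b}{S_b}.
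\]
By \eqref{eq:theta} and \eqref{eq:image}, $\theta d\,|S_b-(1-b)|=O(k^{-7/10})$,
while $|K-M_b|\lesssim k^{3/5}$ on $\mathcal G$. When integrating $\dot\ell_b$, we
may thus drop the terms containing $e_b$ and $p_b^2$ and replace $S_b$ by $1-b$.
Since $\D b/(1-b)=\D\theta/(1+\theta)$, \eqref{eq:MQ} gives
\[
 \ell_b=(d+1-K)\theta_1-\theta Q-\tfrac12\theta^2\omega^2d+o(1).
\]
Also by \eqref{eq:MQ},
\[
 \theta_0K-(\E^{\theta_0}-1)M_b
 =\theta_0Z_0-\theta_0\theta\omega\mu_1-\tfrac12\theta_0^2k+o(1).
\]
In view of $Q=(d-k)(1+o(1))$ and \eqref{eq:theta}, the log-likelihood ratio is
$\theta_0Z_0+\theta_1Z_1-\Psi+o(1)$, uniformly on $\mathcal G$. The lemma now
follows from \eqref{eq:second}.
\end{proof}

To describe the limit, put
\[
 \phi_0:=\one\{W>0\},\qquad \phi_1:=\omega W_+,\qquad \phi_2:=xW_++\one\{W>0\}.
\]
Let $(Y_0,Y_1,Y_2)$ be centred normal with covariances $\av{\phi_i\phi_j}$. Let $P$
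be an independent Poisson variable with mean $d-k$, write $\bar P:=P-(d-k)$, and
set
\[
 \xi_0:=Y_0,\qquad\xi_1:=Y_1+\bar P,\qquad\xi_2:=Y_2+\bar P .
\]
Let $(A^\circ,B^\circ,K^\circ)$ be the solution $(A,B,K)$ of the linear system
\begin{equation}\label{eq:system}
\begin{split}
 \xi_0&=K-k+y_0\nu_1(A-qB)-\nu_2B,\\
 \xi_1&=k+1-K+\omega y_0k(A-qB)-\omega\nu_1B,\\
 \xi_2&=2dA .
\end{split}
\end{equation}
The solution is unique, since adding the first two equations gives
\begin{equation}\label{eq:B}
 JB=y_0(\nu_1+\omega k)A-\xi_0-\xi_1+1 .
\end{equation}

\begin{theorem}[Joint limit law]\label{thm:joint}
For every sequence of spherically symmetric log-concave models with
$n,d\to\infty$ and $n/k\to\infty$, the random vectors
\[
 \Big(\sqrt k\,A_n,\ \sqrt k\,B_n,\ \frac{K_n-k}{1+\sqrt{qk}}\Big)
 \quad\text{and}\quad
 \Big(\sqrt k\,A^\circ,\ \sqrt k\,B^\circ,\ \frac{K^\circ-k}{1+\sqrt{qk}}\Big)
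\]
are tight, and the Prokhorov distance between their laws tends to zero. If
$d-k\to\infty$, every limit point is a nondegenerate trivariate normal law.
\end{theorem}

\begin{proof}
The vector $\xi:=(\xi_0/\sqrt k,\xi_1/\sigma_1,\xi_2/\sigma)$ has bounded exponential
moments of every fixed order. Passing to a subsequence, assume that it converges
in law. We have
\[
 \av{\phi_0\phi_2}=d,\qquad\av{\phi_1\phi_2}=\omega(\mu_3-\mu_1),\qquad
 \av{\phi_2^2}+d-k=\sigma^2+d^2/n .
\]
Insert these into the normal and Poisson transforms, and use \eqref{eq:theta} and
$\omega\mu_1=(d-k)(1+O(1/k))$. It follows that
$\BE\exp\{\theta_0\xi_0+\theta_1\xi_1+{\rm i}t_2\xi_2/\sigma\}$ has the same expansion
as in Lemma~\ref{lem:tilt}.

Take the law of $Z:=(Z_0/\sqrt k,Z_1/\sigma_1,Z_2/\sigma)$ on $\mathcal G$ and weight
it by $\E^{Z_1/\sigma_1}$. The mixed Laplace--Fourier transforms of these measures
converge for $(t_0,t_1)$ near the origin and all $t_2$. So the measures converge
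weakly to the correspondingly weighted limit law of $\xi$. Removing the weight
gives vague convergence of the law of $Z$ to the limit law of $\xi$, and hence
weak convergence.

By Lemma~\ref{lem:expand}, $(A_n,B_n,K_n)$ satisfies \eqref{eq:system} with $Z_j$
in place of $\xi_j$, up to the remainders in that lemma. Since
$Z_0+Z_1=O_\PP(d/\sqrt k)$, equation \eqref{eq:B} gives
$JB_n=O_\PP(d/\sqrt k)+O(dB_n^2)$. Thus $B_n=O_\PP(k^{-1/2})$, and the remainders
in the first two equations are $O_\PP(m)$ and $O_\PP(qd/k)$.

Let $(A_n,\hat B,\hat K)$ be the exact solution of \eqref{eq:system} with $Z_j$ in
place of $\xi_j$. Then $B_n-\hat B=O_\PP(1/k)$. If $q\ge1/2$, the first equation
gives $K_n-\hat K=O_\PP(m)$, and $m=o(\sqrt k)$ by Lemma~\ref{lem:scales}(d). If
$q<1/2$, the second gives $K_n-\hat K=O_\PP(q)$. In both cases
$K_n-\hat K=o_\PP(1+\sqrt{qk})$. The same equations show that the normalized
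solution is an affine function of $Z$ with bounded coefficients, and the inverse
map has bounded coefficients as well. This proves the first assertion.

If $d-k\to\infty$, then $\bar P$ is asymptotically normal, and so is $\xi$. On
$\{0<x<m/2,\ 0<g<1\}$, the functions $\phi_0$, $\phi_1/(\omega m)$ and $\phi_2/m^2$
are monic polynomials in $x/m$ of degrees $0$, $1$ and $2$ with bounded
coefficients. By Lemma~\ref{lem:scales}(d), the covariance matrix of
$(Y_0/\sqrt k,Y_1/(\omega\sqrt d),Y_2/\sigma)$ is uniformly positive definite. If
$q$ is bounded away from zero, then $\sigma_1\asymp\omega\sqrt d$, so the limit of
$\xi$ is nondegenerate. If $q\to0$, the same follows from
$\xi=(Y_0/\sqrt k,\bar P/\sqrt{qd},Y_2/\sigma)+o_\PP(1)$.
\end{proof}

We can now say exactly when the $(d+1)$-point support found in \cite{he}
persists in growing dimension. The condition $n/k\to\infty$ is not assumed here.

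\begin{corollary}[Poisson law and sharp threshold]\label{cor:poisson}
Let $n,d\to\infty$. If $d-k\to\lambda<\infty$, then
\[
 d+1-K_n\vertk\operatorname{Po}(\lambda),
\]
asymptotically independently of $(\sqrt k\,A_n,\sqrt k\,B_n)$. If $d-k\to\infty$,
then $(d+1-K_n)/(d-k)\stk1$. For every sequence of models,
\[
 \PP(K_n=d+1)=\E^{-(d-k)}+o(1),
\]
and this probability can tend to one only if $n/d^2\to\infty$.
\end{corollary}

\begin{proof}
If $q\to0$, then $n/k\to\infty$ by Lemma~\ref{lem:scales}(c), and
Theorem~\ref{thm:joint} applies. Suppose that $qd\to\lambda$. Then
$\Var Y_1\asymp q^2d\to0$, and the second equation in \eqref{eq:system} gives
$d+1-K^\circ=P+o_\PP(1)$. The contribution of $P$ to $\sqrt k\,A^\circ$ and
$\sqrt k\,B^\circ$ is negligible.

If $qd\to\infty$, use Theorem~\ref{thm:joint} along subsequences with $q\to0$, and
Proposition~\ref{prop:K} along those with $q$ bounded away from zero. The
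formula for $\PP(K_n=d+1)$ follows by passing to subsequences. Finally,
$d-k\to0$ implies $n\gtrsim k/q\sim d^2/(d-k)$ by Lemma~\ref{lem:scales}(c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gaussian samples and the uniform ball}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finish with the standard representatives of the Gumbel and Weibull regimes.
The normalization $s=1$ is now dropped, so that $\tau=(\rho/\sqrt s-1)/\eta$.

\begin{corollary}[Gaussian samples]\label{cor:gauss}
Let $X$ be standard normal, and suppose that $d\to\infty$ and $n/\sqrt d\to\infty$.
Define $a_n>\sqrt d$ by
\[
 a_n^2-d-d\log(a_n^2/d)=2\log(n/\sqrt d).
\]
Then
\[
 r\sim a_n,\qquad p^2\sim\frac{2d}{a_n^2-d},\qquad
 k\sim d\Big(1-\frac d{a_n^2}\Big),\qquad d-k\sim\frac{d^2}{a_n^2}.
\]
If $\log n=o(d^2)$ and $d/a_n^2\to q_0\in[0,1]$, then
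\[
 \Big(\sqrt k\Big(a_n-\frac d{a_n}\Big)(R_n-r),\ \
 2\sqrt k\Big(\frac{\|C_n\|}p-1\Big),\ \ \frac{K_n-k}{\sqrt{k(1-k/d)}}\Big)
\]
converges in law to the centred normal distribution with covariance matrix
\[
 \begin{pmatrix}
 4+2q_0&3&-2\sqrt{q_0}\\
 3&3-q_0&-\sqrt{q_0}\\
 -2\sqrt{q_0}&-\sqrt{q_0}&1
 \end{pmatrix}.
\]
If $d^2/(2\log n)\to\lambda<\infty$, then $d+1-K_n\vertk\operatorname{Po}(\lambda)$.
\end{corollary}

\begin{proof}
Put $D:=s-d$. If $D/\sqrt d$ were bounded above along a subsequence, the central
limit theorem for $\rho$ would give $N\asymp n$ and $\eta m\gtrsim d^{-1/2}$.
Lemma~\ref{lem:scales}(a) would then imply $n\lesssim\sqrt d$. Hence
$D/\sqrt d\to\infty$, and $n/k\to\infty$.

The density of $D(\rho/\sqrt s-1)$ at $t$, divided by its value at $0$, is
\[
 (1+t/D)_+^{d-1}\exp\{-st/D-st^2/(2D^2)\}.
\]
This is at most $\E^{-t(1+1/D)}$ and converges locally uniformly to $\E^{-t}$.
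Therefore $\eta m\sim1/D$ and $nf_x(mt)\sim(N/m)\E^{-t}$. Convolution with
$\varphi$ and dominated convergence give $nf_W(mt)\sim(k/m)\E^{-t}$ and
\[
 \mu_j\sim j!\,km^j,\qquad\nu_1\sim k/m,\qquad\nu_2=k/m^2+o(k).
\]
Thus $d\sim2km^2$ and $q\sim\eta\mu_1\sim k/D$. It follows that $q\sim d/s$,
$k\sim dD/s$, $p^2=sd\eta^2\sim2d/D$ and $\kappa\sim4s/D$.

With $\mathcal I(s):=\{s-d-d\log(s/d)\}/2$, Stirling's formula gives
$\PP(\rho^2>s)\asymp(\sqrt d/D)\E^{-\mathcal I(s)}$. Since
$\sqrt d\lesssim k\lesssim D$,
\[
 \log(n/\sqrt d)=\mathcal I(s)+O\big(\log(D/\sqrt d)\big)\sim\mathcal I(s).
\]
The function $\mathcal I$ is convex and vanishes at $d$, so $D\sim a_n^2-d$. This
proves the four asymptotic relations. In particular, $d-k\to\infty$ if
$\log n=o(d^2)$, and $d-k\to\lambda$ if $d^2/(2\log n)\to\lambda$. The Poisson
limit follows from Corollary~\ref{cor:poisson}.

In the normal case, use $y_0\sim2m$ and $\omega\sim2qm$. Up to negligible terms,
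\eqref{eq:system} has the solution
\[
 2A=\xi_2/d,\qquad 2B=(\xi_2-\xi_0-\xi_1)/d,\qquad K-k=q\xi_0-(1-q)\xi_1 .
\]
The covariance matrix of $(\xi_0,\xi_1,\xi_2)$ is entrywise asymptotic to
\[
 \begin{pmatrix}
 k&qd&d\\
 qd&q(1+q)d^2/k&3qd^2/k\\
 d&3qd^2/k&(4+2q)d^2/k
 \end{pmatrix}.
\]
Since $2A_n=(a_n-d/a_n)(R_n-r)(1+o_\PP(1))$, Theorem~\ref{thm:joint} gives the
stated limit.
\end{proof}

The uniform distribution shows that the condition $n/d^2\to\infty$ in
Corollary~\ref{cor:poisson} cannot be improved. Let $t_*\approx0.639$ be the
positive root of
\[
 t^3\Phi(t)=(1-t^2)\varphi(t).
\]
It is unique, because every positive root lies in $(0,1)$, where the left-hand
side increases and the right-hand side decreases. Put
$c_*:=t_*\Phi(t_*)+\varphi(t_*)\approx0.797$.

\begin{corollary}[Uniform ball]\label{cor:ball}
Let $X$ be uniform on the unit ball, and suppose that $d\to\infty$ and
$n/d\to\infty$. Then
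\[
 n(1-R_n)\stk\frac{t_*}{c_*},\qquad\frac{n\|C_n\|}{\sqrt d}\stk\frac1{c_*},\qquad
 d-k\sim\frac{d^2}{2c_*t_*n}.
\]
If $d^2/n\to\lambda<\infty$, then
$d+1-K_n\vertk\operatorname{Po}(\lambda/(2c_*t_*))$. In particular,
$\PP(K_n=d+1)\to1$ if and only if $n/d^2\to\infty$.
\end{corollary}

\begin{proof}
We have $1-s^{d/2}=N/n\to0$. The right endpoint $\tau_*$ of $\tau$ satisfies
$(1+\eta\tau_*)^d=s^{-d/2}$, so that $\omega\tau_*\to0$. Hence
$nf_\tau\sim n\omega$ uniformly on $[-L\tau_*,\tau_*]$ for each fixed $L$, and
$m\sim\tau_*/2$. Since $q\lesssim\omega m\to0$, we get $k\sim d$ and
$\tau_*\asymp1$. By dominated convergence,
\[
 \mu_j\sim n\omega\,\frac{\psi_{j+1}(\tau_*)}{j+1}.
\]
As $\mu_0\sim\mu_2$, every limit point $t$ of $\tau_*$ satisfies
$\psi_3(t)=3\psi_1(t)$, which is the equation for $t_*$. By $\psi_3=t\psi_2+2\psi_1$
we also have $\psi_2(t_*)=c_*/t_*$. Consequently,
\[
 \omega\sim\frac d{c_*n},\qquad d-k\sim\omega\mu_1\sim\frac{d^2}{2c_*t_*n},\qquad
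 1-\sqrt s\sim\frac{t_*}{c_*n},\qquad p\sim\frac{\sqrt d}{c_*n}.
\]
Moreover, $p^2=o(1/n)$ and $\kappa\asymp1/n$. The assertions follow from
Theorem~\ref{thm:radius} and Corollary~\ref{cor:poisson}.
\end{proof}

\end{document}
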